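# A short proof of sharp non-uniqueness for the 2D Navier–Stokes equations with space-time white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lü and Zhu proved that the two-dimensional Navier–Stokes equations driven by space-time white noise have infinitely many global, probabilistically strong solutions for every initial datum in $L^p\cup C^{-1+\delta}$, $1<p<2$. We give a short, complete proof, with all the stated regularity and with non-uniqueness in law. The argument is pathwise. It consists of one Neumann series, one explicit perturbation, and an iteration that needs no inductive estimates. It covers all data in $H^{-1+\delta}$.

## 1. Introduction

On $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ consider

$$du+\operatorname{div}(u\otimes u)\,dt+\nabla\pi\,dt=\Delta u\,dt+dB,\qquad \operatorname{div}u=0,\qquad u(0)=u_0, \tag{1.1}$$

where $B$ is a cylindrical Wiener process on $L^2$. Let $\Pi$ be the Leray projection, let $z(t)=\int_0^te^{(t-s)\Delta}\Pi\,dB_s$, and let $Z={:}z\otimes z{:}$ be its Wick square. These processes are adapted, $Z$ is symmetric, and almost surely

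$$z,\ Z\in C([0,\infty);C^{-\kappa})\quad\text{for every }\kappa>0. \tag{1.2}$$

This classical fact, recalled in Section 2, gives (1.1) its meaning. Following Da Prato and Debussche [DD], $u=z+v$ is an *analytically weak solution* of (1.1) if $v$ is a weak solution of

$$\partial_tv-\Delta v+\Pi\operatorname{div}(v\otimes v+v\otimes z+z\otimes v+Z)=0,\qquad v(0)=u_0. \tag{1.3}$$

Here a weak solution is a divergence-free distributional solution in $C([0,\infty);H^{-1})\cap L^2_{\rm loc}L^2\cap L^1_{\rm loc}W^{\beta,1}$ for some $\beta>\kappa$, so that all products are defined. It is *probabilistically strong* if it is adapted to the augmented filtration generated by $u_0$ and $B$.

**Theorem 1** (Lü–Zhu [LZ1, Theorem 1.1 and Corollary 1.3]). *Let $1<p<2$ and $\delta>0$. Let $u_0$ be divergence free, independent of $B$, and almost surely in $L^p\cup C^{-1+\delta}$. Then (1.1) has infinitely many probabilistically strong, analytically weak solutions on $[0,\infty)$, with pairwise different laws. If $u_0\in L^p$, then for some $\zeta=\zeta(p)\in(0,1)$ they satisfy almost surely*

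$$u-z\in C([0,\infty);L^p)\cap L^2_{\rm loc}([0,\infty);H^\zeta)\cap L^1_{\rm loc}([0,\infty);W^{1/3,1}).$$

The theorem is sharp, because uniqueness holds when $L^p$ is replaced by $L^2$ [LZ1, Theorem 1.4]. Section 6 includes a proof of this for completeness.

### Previous work

Da Prato and Debussche [DD] solved (1.1) locally, and globally for almost every datum under the Gaussian invariant measure. Hairer and Rosati [HR] proved global well-posedness, in a smaller solution class, for data in $L^2$ or $C^{-1+\delta}$. Without noise, existence and non-uniqueness in $C_tL^p$, $p<2$, are due to Cheskidov and Luo [CL], who also treat rougher data; see also [CH]. Hofmanová, Zhu and Zhu [HZZ] introduced convex integration for singular stochastic equations.

The only proof of Theorem 1 that I know is that of [LZ1], a paper of about fifty pages. It splits (1.3) by paraproducts into two coupled equations and iterates both with the accelerating jets of [CL]. It works up to a stopping time, and then restarts and glues. The sequel [LZ2] constructs stationary solutions for rougher noise. Like [CDZ], it replaces stopping times by moment estimates, but it keeps the coupled system.

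### What is new

The main contribution is the proof. It gives the following deterministic statement. We write $L^r_TY=L^r(0,T;Y)$ and $C_TY=C([0,T];Y)$.

**Theorem 2.** *Let*

$$0<\kappa<\tfrac13,\qquad 2\kappa<\delta\le1,\qquad 1<p<2,\qquad \kappa<\sigma<1-2\kappa .$$

*There is $\zeta\in(0,1)$, depending only on these numbers, with the following property. Let $u_0\in H^{-1+\delta}$ be divergence free, let $z\in C([0,\infty);C^{-\kappa})$, and let $Z\in C([0,\infty);C^{-2\kappa})$ be symmetric. Then (1.3) has weak solutions $v^{(1)},v^{(2)},\dots$ on $[0,\infty)$ such that, for every $T>0$:*

*(a) $v^{(j)}\in L^2_TH^\zeta\cap L^1_TW^{\sigma,1}$ and $v^{(j)}-e^{t\Delta}u_0\in C_TL^p$;*

*(b) $v^{(j)}|_{[0,T]}\in C_TH^{-1}$ is a Borel function of $u_0$ and $(z,Z)|_{[0,T]}$;*

*(c) $\|v^{(j)}\|_{C_TH^{-1}}\to\infty$ as $j\to\infty$.*

This allows more initial data than Theorem 1. It also covers the rougher noises, $\kappa<\min(1-\frac1p,\frac2p-1)$, that the method of [LZ1] allows for $L^p$ data.

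**Proof of Theorem 1 from Theorem 2.** We have $L^p\subset H^{1-2/p}$ and $C^{-1+\delta}\subset H^{-1+\delta/2}$. Hence $u_0\in H^{-1+\delta'}$ with $\delta'=\min(2-2/p,\delta/2)$. If $u_0\in L^p$ almost surely, take $\delta'=2-2/p$.

By (1.2), Theorem 2 applies to almost every sample, with $\delta'$ in place of $\delta$, $\kappa=\delta'/4$ and $\sigma=1/3$. Put $u^{(j)}=z+v^{(j)}$. These solutions are adapted by (b). They have the stated regularity by (a), since $e^{t\Delta}u_0\in C([0,\infty);L^p)$ when $u_0\in L^p$.

By (c), the finite random variables $\|u^{(j)}\|_{C_1H^{-1}}$ tend to infinity almost surely. So no law is shared by infinitely many $u^{(j)}$, and a subsequence has pairwise different laws. ∎

Four choices make the proof of Theorem 2 short.

1. **The terms containing the noise are inverted once.** This replaces the coupled system, its frequency cutoffs and its commutator estimates.
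2. **The stress is truncated at a deterministic level.** The perturbation then obeys the same bounds for every input. No inductive estimates, stopping times, moments or gluing are needed.
3. **Each amplitude is computed from the previous time slot.** Adaptedness and the initial condition become automatic. There is no mollification in time, no extension to negative times, and no separate analysis near $t=0$.
4. **One scalar identity, (4.7), handles all oscillation errors.** It also gives the $L^2$ bound. It replaces the improved Hölder inequality and the bilinear antidivergence, and the jets move at constant speed.

The method is still convex integration [DS], and several ingredients are borrowed. Temporal correctors come from [BV], jets from [BCV], and their concentration in time from [CL]. Amplitudes built from time averages, with four directions used in turn, appear in [BCK]. Different starting points are used to obtain different solutions in [LZ2]. No result from these papers is assumed.

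## 2. Standard facts

We write $\|\cdot\|_r$ for the norm of $L^r(\mathbb T^2)$, and set $(\operatorname{div}G)_i=\partial_jG_{ij}$ and $(\nabla w)_{ij}=\partial_jw_i$. In Besov notation, $H^\beta=B^\beta_{2,2}$, and $C^\beta$ for $\beta<0$ is the closure of the smooth functions in $B^\beta_{\infty,\infty}$. For $0<\beta<1$ we take $W^{\beta,1}=B^\beta_{1,1}$. This space embeds in the Bessel potential space of the same order, so the results hold with either definition.

We use the following textbook facts; see [BCD, Chapter 2] and [MW, Appendix A].

**Embeddings.** For $r\le\tilde r$ and $\beta'<\beta$,
$$B^\beta_{r,q}\subset B^{\beta-2(1/r-1/\tilde r)}_{\tilde r,\infty},\qquad B^\beta_{r,\infty}\subset B^{\beta'}_{r,1}.$$
For $0<\varepsilon<1$,

$$W^{1-\varepsilon,1}\subset L^{2/(1+\varepsilon)},\qquad H^\varepsilon\subset L^{2/(1-\varepsilon)},\qquad \|f\|_{W^{1-\varepsilon,1}}\lesssim\|f\|_1^{\varepsilon}\|f\|_{W^{1,1}}^{1-\varepsilon}. \tag{2.1}$$

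**Products.** For $\beta>\kappa>0$ and $1\le r\le\infty$,

$$\|fg\|_{B^{-\kappa}_{r,\infty}}\lesssim\|f\|_{B^\beta_{r,\infty}}\|g\|_{C^{-\kappa}}. \tag{2.2}$$

**Riesz transforms.** These, and hence $\Pi$, are bounded on $L^r$ for $1<r<\infty$.

**Heat flow.** By Plancherel, $\|e^{t\Delta}f\|_{H^{\beta+\gamma}}\lesssim_Tt^{-\gamma/2}\|f\|_{H^\beta}$ for $\gamma\ge0$ and $0<t\le T$. Define

$$\mathcal DG(t)=-\int_0^te^{(t-s)\Delta}\Pi\operatorname{div}G(s)\,ds .$$

This is the unique distributional solution of $\partial_tw-\Delta w+\Pi\operatorname{div}G=0$, $w(0)=0$, as one sees on each Fourier mode. For $\beta,\gamma\ge0$ and $t\le T$,

$$\|\mathcal DG(t)\|_{H^\beta}\lesssim_T\int_0^t(t-s)^{-(1+\beta+\gamma)/2}\|G(s)\|_{H^{-\gamma}}\,ds. \tag{2.3}$$

**The noise.** Statement (1.2) is the standard construction of the Wick square [DD], and the usual proof applies to the zero initial condition. The Fourier modes of $z$ are Ornstein–Uhlenbeck processes, independent up to conjugation. For $Y\in\{z,Z\}$ and small $\gamma>0$, Wick's formula gives
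$$\mathbf E|\hat Y(t,k)-\hat Y(s,k)|^2\lesssim_T|t-s|^\gamma(1+|k|)^{-2+3\gamma}.$$
Gaussian hypercontractivity and Kolmogorov's criterion then give (1.2); see [MWX]. This is our only probabilistic input.

## 3. Removing the noise

Under the hypotheses of Theorem 2, choose $\alpha$ and then $m>2$ such that

$$\kappa<\alpha<\min\Big\{\frac13,\frac\delta2,\frac{1-\sigma}2\Big\},\qquad \frac{1+\alpha-\delta}2<\frac1m<\frac{1-\alpha}2 .$$

Then choose $\varepsilon>0$ such that

$$\varepsilon<\alpha-\kappa,\qquad 2+2\varepsilon\le m,\qquad p\le\frac2{1+\varepsilon}.$$

Set

$$E=W^{1-\varepsilon,1},\qquad X=L^m_TH^\alpha,\qquad h=e^{t\Delta}u_0,\qquad \mathcal Lv=\mathcal D(v\otimes z+z\otimes v).$$

Note that $E\subset L^p\cap W^{\sigma,1}$.

**Lemma 3.** *There are $v_{\rm lin}\in X$ and a bounded linear map $K:C_TE\to X$ such that, for every $y\in C_TE$, the field $v=v_{\rm lin}+y+Ky$ satisfies*

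$$v=h+y+\mathcal DZ+\mathcal Lv, \tag{3.1}$$

*and moreover $v-h\in C_TL^p$ and $v\in L^1_TW^{\sigma,1}$. The fields $v_{\rm lin}$ and $Ky$ are Borel functions of $u_0$ and $(z,Z,y)|_{[0,T]}$, and they are consistent as $T$ varies.*

**Proof.** Constants may depend on $T$ and the data. We first claim that

$$\|fz(t)\|_{H^{-\alpha}}\lesssim\|f\|_{H^\alpha},\qquad \|fz(t)\|_{H^{-2\alpha}}\lesssim\|f\|_E. \tag{3.2}$$

The first bound follows from (2.2) with $r=2$. For the second, use (2.2) with $r=2/(1+\alpha)$ and the embeddings
$$E\subset B^{\alpha-\varepsilon}_{r,\infty},\qquad B^{-\kappa}_{r,\infty}\subset B^{-\kappa-\alpha}_{2,\infty}\subset H^{-2\alpha}.$$

Give $X$ the equivalent norm $\|e^{-\Lambda t}v\|_X$. By (2.3), (3.2) and Young's inequality, the norm of $\mathcal L:X\to X$ is at most
$$C\int_0^\infty e^{-\Lambda s}s^{-1/2-\alpha}\,ds,$$
which is less than $1$ for large $\Lambda$. So $(1-\mathcal L)^{-1}=\sum_{i\ge0}\mathcal L^i$ is bounded on $X$.

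Next, $h\in X$ because $\|h(t)\|_{H^\alpha}\lesssim t^{-(1+\alpha-\delta)/2}$. Since $3\alpha<1$, (2.3) shows that $\mathcal D:C_TH^{-2\alpha}\to C_TH^\alpha$ is bounded. Hence $\mathcal DZ\in C_TH^\alpha$, and $\mathcal L:C_TE\to C_TH^\alpha$ is bounded. Define

$$v_{\rm lin}=(1-\mathcal L)^{-1}(h+\mathcal DZ),\qquad Ky=(1-\mathcal L)^{-1}\mathcal Ly .$$

Then (3.1) holds. The partial sums of the series are continuous in the data and involve only past times. This proves the last assertion.

For the regularity, write
$$v-h=y+\mathcal DZ+\mathcal Ly+\mathcal L(v-y),\qquad v-y\in X.$$
The kernel $t^{-(1+\alpha)/2}$ lies in $L^{m/(m-1)}(0,T)$. By (2.3) and Hölder's inequality, $\mathcal D$ therefore maps $L^m_TH^{-\alpha}$ boundedly into $C_TL^2$; continuity in time follows by density. Thus $v-h\in C_TL^p$.

Finally, $Z+v\otimes z+z\otimes v\in L^1_TH^{-2\alpha}$. By (2.3), $\mathcal DZ+\mathcal Lv\in L^1_TH^\beta$ for any $\beta\in(\sigma,1-2\alpha)$. Also $h\in L^1_TH^1$. So (3.1) gives $v\in L^1_TW^{\sigma,1}$. ∎

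By (3.1), $v$ solves (1.3) as soon as $y=\mathcal D(v\otimes v)$. We shall take $y=\mathcal D\Sigma$ and drive the defect $v\otimes v-\Sigma$ to zero.

## 4. The perturbation

This section does not involve the noise or the initial datum. For an integer $M\ge2$, let $\chi_M\ge0$ be a standard spatial mollifier at scale $1/M$. For a matrix field $R$, define

$$\bar R(t)=\min\Big\{1,\frac M{\|R(t)\|_1}\Big\}\ \chi_M*R(t). \tag{4.1}$$

**Proposition 4.** *There is $N=N(\varepsilon)\ge1$ with the following property. To each integer $M\ge2$ and each symmetric $R\in L^1_{\rm loc}([0,\infty);L^1)$ one can assign a symmetric field $G$ such that, with $w=\mathcal DG$, for every $T>0$:*

*(i) $\|w\|_{C_TE}\lesssim M^{-1}$;*

*(ii) $\|w\otimes w+\bar R-G\|_{L^1_TL^1}\lesssim M^{-1}$;*

*(iii) $\|w\|_{L^2_TL^2}^2\lesssim\|R\|_{L^1_TL^1}+M^{-1}$;*

*(iv) $\|w\|_{C_TH^1}+\|G\|_{L^\infty_TH^1}\lesssim M^N$.*

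*The constants depend only on $\varepsilon$ and $T$. On $[0,T]$, the pair $(w,G)\in C_TH^1\times L^1_TL^1$ is a continuous function of $R|_{[0,T]}\in L^1_TL^1$.*

**Proof.** Fix an integer $n\ge7/\varepsilon$. Let $\lambda\ge2$ be an integer, to be chosen as a power of $M$, and put

$$\mu=\lambda^n,\qquad \tau=\lambda^3/\mu\le\lambda^{-4}.$$

We write $x\preceq y$ if $x\le C(\varepsilon,T)M^cy$ for an absolute exponent $c$.

### Step 1. Amplitudes

We use the four directions $\xi\in\{(1,0),(0,1),(1,1),(1,-1)\}$. Put $\rho=(M^{-2}+|\bar R|^2)^{1/2}$ and

$$b_{(1,0)}=2\rho-\bar R_{11},\qquad b_{(0,1)}=2\rho-\bar R_{22},\qquad b_{(1,\pm1)}=\rho\mp\tfrac12\bar R_{12}.$$

Then

$$\sum_\xi b_\xi\,\xi\otimes\xi=4\rho\,\mathrm{Id}-\bar R,\qquad \frac1{2M}\le b_\xi\le3\Big(|\bar R|+\frac1M\Big). \tag{4.2}$$

Set $b_\xi=0$ for $t<0$. For $k\tau\le t<(k+1)\tau$, $k=0,1,\dots$, define

$$a_\xi(t,x)=\Big(\frac1\tau\int_{(k-1)\tau}^{k\tau}b_\xi(s,x)\,ds\Big)^{1/2}.$$

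Thus $a_\xi=0$ for $t<\tau$, and $a_\xi^2\ge1/(2M)$ afterwards. By (4.1), $\|\bar R(t)\|_{C^3}\lesssim M^6$, whatever $R$ is. The chain rule gives

$$\|a_\xi(t)\|_{C^3}+\|b_\xi(t)\|_{C^3}\preceq1 . \tag{4.3}$$

### Step 2. Profiles

Fix $F\in C_c^\infty((0,\frac14))$ with $\int(F')^2=1$. For $\nu\ge1$, let $F_\nu$ be the 1-periodic function equal to $\nu^{-1/2}F(\nu s)$ on $[0,1]$. Put

$$\Phi=F_\mu,\qquad \phi=\Phi',\qquad A(s)=\int_0^s(\phi^2-1).$$

Since $\phi^2$ has mean one, $A$ is periodic and $|A|\le1$. By scaling, the derivatives of order $d\ge0$ satisfy

$$\|\Phi^{(d)}\|_{L^r(\mathbb T)}\lesssim\mu^{d-1/2-1/r},\qquad \|(\phi^2)^{(d)}\|_{L^r(\mathbb T)}\lesssim\mu^{d+1-1/r}. \tag{4.4}$$

Number the directions by $i_\xi\in\{0,1,2,3\}$, and let
$$g_\xi(t)=F_{\lambda^6}'(t/\tau-i_\xi/4).$$
These $\tau$-periodic functions have disjoint supports and vanish near $\tau\mathbb Z$. Each $g_\xi^2$ has mean one.

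From now on we drop the index $\xi$, and all sums run over the four directions. Scaling gives

$$\|g\|_{L^r_T}\lesssim\lambda^{3-6/r}\quad(1\le r\le\infty),\qquad \|g'\|_{L^1_T}\lesssim\mu,\qquad \|(g^2)'\|_{L^1_T}\lesssim\lambda^3\mu. \tag{4.5}$$

Because $g$ vanishes near the jumps of $a$, the product $ag$ is smooth in time, and $\partial_t(ag)=ag'$.

Let $I(t)=\int_0^t(a^2g^2-b)\,ds$. The integral of $a^2g^2$ over a time slot equals the integral of $b$ over the preceding slot. So for $k\tau\le t<(k+1)\tau$,

$$I(t)=\int_{k\tau}^ta^2g^2\,ds-\int_{(k-1)\tau}^tb\,ds,\qquad\text{and hence}\qquad \|I(t)\|_{C^3}\preceq\tau. \tag{4.6}$$

### Step 3. Definition of $w$ and $G$

Write $\xi^\perp=(-\xi_2,\xi_1)$ and $\partial_\xi=\xi\cdot\nabla$. Write $\operatorname{curl}\psi=(\partial_2\psi,-\partial_1\psi)=\operatorname{div}(\psi J)$, where $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. Introduce the phases

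$$\theta=\xi\cdot x+\lambda^4\mu\,t,\qquad \eta=\lambda^2\,\xi^\perp\cdot x,$$

and the scalar functions

$$\begin{aligned}
U&=ag\,\phi(\theta)\phi(\eta),\\
\Psi&=\lambda^{-2}\,ag\,\phi(\theta)\Phi(\eta),\\
P&=\lambda^{-4}\mu^{-1}\,a^2g^2A(\theta)\phi(\eta)^2+I,\\
Q&=\lambda^{-2}|\xi|^{-2}\,a^2g^2A(\eta),\\
e&=\lambda^{-4}\mu^{-1}\,a^2(g^2)'A(\theta)\phi(\eta)^2+\lambda^{-2}|\xi|^{-2}\,\partial_{\xi^\perp}(a^2)\,g^2A(\eta).
\end{aligned}$$

The field $U\xi$ is a jet. Its frequency is about $\mu$ along $\xi$ and $\lambda^2\mu$ across $\xi$, its height is about $\lambda^3\mu$, and its speed is about $\lambda^4\mu$.

Expand

$$U^2-b=a^2g^2\big(\phi(\theta)^2-1\big)\phi(\eta)^2+(a^2g^2-b)+a^2g^2\big(\phi(\eta)^2-1\big).$$

Since $A'=\phi^2-1$, the product rule turns this into the key identity

$$U^2-b=\partial_tP+\partial_{\xi^\perp}Q-e. \tag{4.7}$$

Define

$$V=\sum U\xi,\qquad w=\sum\big(\operatorname{curl}\Psi-\Pi(\xi\,\partial_\xi P)\big).$$

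The field $w$ is divergence free, locally Lipschitz in time with values in $H^2$, and zero at $t=0$. The four functions $g$ have disjoint supports, so (4.2) gives

$$V\otimes V+\bar R=4\rho\,\mathrm{Id}+\sum(U^2-b)\,\xi\otimes\xi .$$

Apply $\Pi\operatorname{div}$ and insert (4.7). The term $4\rho\,\mathrm{Id}$ disappears. The term $\partial_tP$ cancels against the time derivative of the second part of $w$. For the term with $Q$, use
$$\operatorname{div}(\partial_{\xi^\perp}Q\ \xi\otimes\xi)=\operatorname{div}(\partial_\xi Q\ \xi\otimes\xi^\perp).$$
We obtain

$$\partial_tw-\Delta w+\Pi\operatorname{div}(V\otimes V+\bar R)=\Pi\operatorname{div}S,$$

where

$$S=-\nabla w+\sum\big(\partial_t\Psi\,J+\partial_\xi Q\ \xi\otimes\xi^\perp-e\ \xi\otimes\xi\big).$$

To make the stress symmetric, put $f=\Delta^{-1}\Pi\operatorname{div}S$ and $\tilde S=\nabla f+(\nabla f)^{\mathsf T}$. Then $\operatorname{div}\tilde S=\Pi\operatorname{div}S$, and the map $S\mapsto\tilde S$ is built from Riesz transforms. Therefore

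$$G=V\otimes V+\bar R-\tilde S$$

is symmetric and satisfies $w=\mathcal DG$.

### Step 4. Estimates

At a fixed time, $x\mapsto(\theta,\eta)$ is an affine map of $\mathbb T^2$ with a nonsingular integer matrix. It therefore preserves Lebesgue measure, and

$$\|f_1(\theta)f_2(\eta)\|_r=\|f_1\|_{L^r(\mathbb T)}\|f_2\|_{L^r(\mathbb T)} .$$

All spatial norms can now be read from (4.3), (4.4) and (4.6). We also use $\operatorname{curl}\eta=\lambda^2\xi$ and $\partial_\xi\eta=0$, which give

$$\begin{aligned}
\operatorname{curl}\Psi-U\xi&=\lambda^{-2}g\,\Phi(\eta)\operatorname{curl}\big(a\phi(\theta)\big),\\
\partial_\xi P&=\lambda^{-4}\mu^{-1}g^2\phi(\eta)^2\,\partial_\xi\big(a^2A(\theta)\big)+\partial_\xi I,\\
\partial_\xi Q&=\lambda^{-2}|\xi|^{-2}g^2A(\eta)\,\partial_\xi(a^2).
\end{aligned}$$

In $L^2$ we get

$$\|U\|_2\preceq|g|,\qquad \|\operatorname{curl}\Psi-U\xi\|_2\preceq\lambda^{-2}|g|,\qquad \|\partial_\xi P\|_2\preceq\lambda^{-4}g^2+\tau .$$

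Since $\|g\|_{L^2_T}\lesssim1$ and $\|g^2\|_{L^2_T}\lesssim\lambda^3$, it follows that

$$\|V\|_{L^2_TL^2}\preceq1,\qquad \|w-V\|_{L^2_TL^2}\preceq\lambda^{-1}. \tag{4.8}$$

Now fix $r>1$ by $1/r=1-1/(4n)$, so that $\mu^{2-2/r}=\lambda^{1/2}$. For each quantity in the table, the $L^r$ norm at time $t$ is $\preceq\lambda^{1/2}\,\Gamma(t)$. To check the second column, note that a spatial derivative of $\Phi$, $\phi$ or $\phi^2$ costs at most $\lambda^2\mu$, and a time derivative of $\phi(\theta)$ costs $\lambda^4\mu^2$. The last two columns are upper bounds, up to constants, from (4.5). Only the entries we need are shown.

| Quantity | $\Gamma(t)$ | $\sup_t\Gamma$ | $\int_0^T\Gamma\,dt$ |
|---|---|---|---|
| $\Psi$ | $\lambda^{-2}\mu^{-2}\lvert g\rvert$ | | |
| $\nabla\Psi$ | $\mu^{-1}\lvert g\rvert$ | $\tau$ | |
| $\nabla^2\Psi$ | $\lambda^2\lvert g\rvert$ | $\lambda^5$ | $\lambda^{-1}$ |
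| $\partial_t\Psi$ | $\lambda^2\lvert g\rvert+\lambda^{-2}\mu^{-2}\lvert g'\rvert$ | | $\lambda^{-1}$ |
| $P,\ \partial_\xi P$ | $\lambda^{-4}\mu^{-1}g^2+\tau$ | $\tau$ | |
| $\nabla\partial_\xi P$ | $\lambda^{-2}g^2+\tau$ | $\lambda^4$ | $\lambda^{-2}$ |
| $\partial_\xi Q$ | $\lambda^{-2}g^2$ | | $\lambda^{-2}$ |
| $e$ | $\lambda^{-4}\mu^{-1}\lvert(g^2)'\rvert+\lambda^{-2}g^2$ | | $\lambda^{-1}$ |

*For (i).* The third column gives $\|w(t)\|_r\preceq\lambda^4\mu^{-1}$ and $\|\nabla w(t)\|_r\preceq\lambda^6$. By (2.1),

$$\|w\|_{C_TE}\preceq\lambda^6\mu^{-\varepsilon}\le\lambda^{-1}. \tag{4.9}$$

*For (ii).* The last column gives $\|\tilde S\|_{L^1_TL^r}\lesssim\|S\|_{L^1_TL^r}\preceq\lambda^{-1/2}$. Together with (4.8), this yields

$$\|w\otimes w+\bar R-G\|_{L^1_TL^1}=\|w\otimes w-V\otimes V+\tilde S\|_{L^1_TL^1}\preceq\lambda^{-1/2}. \tag{4.10}$$

*For (iii).* Integrate (4.7) over $[0,T]\times\mathbb T^2$. Since $P(0)=0$,

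$$\Big|\|U\|_{L^2_TL^2}^2-\|b\|_{L^1_TL^1}\Big|\le\|P(T)\|_1+\|e\|_{L^1_TL^1}\preceq\lambda^{-1/2}. \tag{4.11}$$

Moreover $\|b(t)\|_1\le3\|R(t)\|_1+3/M$, by (4.1) and (4.2).

Let the integer $c$ bound the exponents of $M$ implicit in (4.8)–(4.11), and choose $\lambda=M^{2c+2}$. This choice does not depend on $T$ or $R$, and it gives (i), (ii) and (iii).

*For (iv).* The spatial $C^3$ norms of $\bar R$, $a$, $I$ and the profiles are now bounded by fixed powers of $M$. So are $|g|$, $|g'|$ and $|\partial_t\theta|$. The same therefore holds for $\|w\|_{H^2}$, $\|S\|_{H^1}$ and $\|G\|_{H^1}$.

Finally, fix $M$. The map $R\mapsto\bar R$ is Lipschitz from $L^1$ into a bounded subset of $C^3$. Hence $R\mapsto(a,I)$ is continuous from $L^1_TL^1$ to $L^\infty_TC^3$, and it uses only past values of $R$. The formulas for $w$ and $G$ give the last assertion. ∎

## 5. Proof of Theorem 2

Fix an integer $\ell\ge8N/\varepsilon$ and let $M_q=2^{\ell^q}$, so that $M_{q+1}=M_q^\ell$. Let

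$$G_*=\sin(2\pi x_2)\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad y_*=\mathcal DG_*=-\frac{1-e^{-4\pi^2t}}{2\pi}\,(\cos2\pi x_2,\ 0).$$

For $j\in\mathbb N$, start from $(w_0,G_0)=(jy_*,jG_*)$. Given $(w_i,G_i)$ for $i\le q$, define on $[0,\infty)$

$$\Sigma_q=\sum_{i\le q}G_i,\qquad y_q=\sum_{i\le q}w_i=\mathcal D\Sigma_q,$$

$$v_q=v_{\rm lin}+y_q+Ky_q,\qquad R_q=v_q\otimes v_q-\Sigma_q .$$

Let $(w_{q+1},G_{q+1})$ be given by Proposition 4 with $R=R_q$ and $M=M_{q+1}$.

Fix $T$. Constants may now depend on $T$, $j$ and the data, but not on $q$. The bound (iv) holds for every input, so Lemma 3 gives at once

$$\|v_q\|_X+\|\Sigma_q\|_{L^\infty_TH^1}\lesssim M_q^N. \tag{5.1}$$

**The defect tends to zero.** Abbreviate $M=M_{q+1}$, $w=w_{q+1}$ and $G=G_{q+1}$. Put $\tilde v=v_q+Kw$, so that $v_{q+1}=\tilde v+w$. Then

$$R_{q+1}=(w\otimes w+\bar R_q-G)+(\tilde v\otimes\tilde v-v_q\otimes v_q)+(\tilde v\otimes w+w\otimes\tilde v)+(R_q-\bar R_q).$$

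We estimate the four terms in $L^1_TL^1$.

1. The first is $\lesssim M^{-1}$ by (ii).

2. By (i), $\|\tilde v-v_q\|_X\lesssim\|w\|_{C_TE}\lesssim M^{-1}$. So the second is $\lesssim M_q^NM^{-1}$.

3. By (2.1) and Hölder's inequality, $\|\tilde v\otimes w\|_1\lesssim\|\tilde v\|_{H^\varepsilon}\|w\|_E$. So the third is also $\lesssim M_q^NM^{-1}$.

4. The translation bound $\|f(\cdot-x')-f\|_2\lesssim|x'|^\varepsilon\|f\|_{H^\varepsilon}$ gives, at each time,
$$\|R_q-\chi_M*R_q\|_1\lesssim M^{-\varepsilon}\big(\|v_q\|_{H^\alpha}^2+\|\Sigma_q\|_{H^1}\big).$$
By (4.1),
$$\|\chi_M*R_q-\bar R_q\|_1\le(\|R_q\|_1-M)_+\le M^{-\varepsilon}\|R_q\|_1^{1+\varepsilon}.$$
Integrate in time, using (5.1) and $2+2\varepsilon\le m$. The fourth term is $\lesssim M_q^{4N}M^{-\varepsilon}$.

Altogether, by the choice of $\ell$,

$$\|R_{q+1}\|_{L^1_TL^1}\lesssim M_q^{4N}M_{q+1}^{-\varepsilon}\le M_{q+1}^{-\varepsilon/2}. \tag{5.2}$$

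No smallness of $R_q$ was used. This is why the same sequence $M_q$ works for all data and all $T$.

**Convergence and (a).** By (iii), (5.2) and (iv),

$$\|w_{q+1}\|_{L^2_TL^2}\lesssim M_q^{-\varepsilon/4},\qquad \|w_{q+1}\|_{L^2_TH^1}\lesssim M_q^{\ell N}.$$

Take $\zeta=\varepsilon/(16\ell N)$, which is less than $\alpha$. Interpolation gives
$$\|w_{q+1}\|_{L^2_TH^\zeta}\lesssim M_q^{-(1-\zeta)\varepsilon/4+\varepsilon/16}\le M_q^{-\varepsilon/16}.$$
Together with (i), this shows that $y_q$ converges to some $y$ in $C_TE\cap L^2_TH^\zeta$. Hence

$$v_q\to v:=v_{\rm lin}+y+Ky\qquad\text{in }L^2_TH^\zeta .$$

By (5.2), $\Sigma_q=v_q\otimes v_q-R_q\to v\otimes v$ in $L^1_TL^1$. Passing to the limit in $y_q=\mathcal D\Sigma_q$ on each Fourier mode gives $y=\mathcal D(v\otimes v)$. Now (3.1) reads

$$v=e^{t\Delta}u_0+\mathcal D(v\otimes v+v\otimes z+z\otimes v+Z).$$

So $v$ is divergence free and solves (1.3). Lemma 3 gives the remaining regularity in (a), and $v\in C_TH^{-1}$ because $L^p\subset H^{-1}$. The construction does not depend on $T$, so $v^{(j)}:=v$ is a weak solution on $[0,\infty)$.

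**Proof of (b).** By Lemma 3 and Proposition 4, each iterate restricted to $[0,T]$ is a Borel function of $u_0$ and $(z,Z)|_{[0,T]}$. So are the limits $y\in C_TE$ and $v-y\in X$. By (3.1), so is $v\in C_TH^{-1}$.

**Proof of (c).** The constant in (i) does not depend on the input. Hence $\|y-jy_*\|_{C_TE}$ is bounded independently of $j$, and

$$v^{(j)}=j\,(y_*+Ky_*)+O(1)\qquad\text{in }L^1_TH^{-1}.$$

The field $y_*+Ky_*$ is not zero on $[0,T]$, since $(1-\mathcal L)(y_*+Ky_*)=y_*\ne0$. This proves (c) and completes the proof of Theorem 2. ∎

## 6. Sharpness

The argument in this section is that of [LZ1], in condensed form.

**Theorem 5** (Lü–Zhu). *Equation (1.1) has at most one solution such that $u-z\in C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^\zeta)$ for some $\zeta>0$.*

**Proof.** Fix a sample satisfying (1.2) and a time $T$. Let $v_1,v_2$ be two such solutions of (1.3). We may assume that they have a common exponent $\zeta\le1/4$. Their difference $w=v_1-v_2$ satisfies

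$$w=\mathcal D\big((v_1+z)\otimes w+w\otimes(v_2+z)\big).$$

Let $\gamma>0$. The set $v_i([0,T])$ is compact in $L^2$. So we can write $v_i=v_i'+v_i''$, where $v_i'$ is a Fourier truncation of $v_i$ and $\|v_i''\|_{C_TL^2}\le\gamma$.

The embeddings $H^\zeta\subset L^{2/(1-\zeta)}$ and $L^{2/(2-\zeta)}\subset H^{\zeta-1}$, together with (2.2), give

$$\|v_i''\otimes w\|_{H^{\zeta-1}}\le C\gamma\|w\|_{H^\zeta},\qquad \|(v_i'+z)\otimes w\|_{H^{-\zeta}}\le C_\gamma\|w\|_{H^\zeta}.$$

Young's inequality on each Fourier mode gives $\|\mathcal DG\|_{L^2_tH^\zeta}\le C\|G\|_{L^2_tH^{\zeta-1}}$. Use this for the terms with $v_i''$, and use (2.3) for the others. If $w=0$ on $[0,t_0]$ and $t_0<t\le T$, we obtain

$$\|w\|_{L^2_tH^\zeta}\le\big(C\gamma+C_\gamma(t-t_0)^{1/2-\zeta}\big)\|w\|_{L^2_tH^\zeta}.$$

Choose $\gamma$, and then $t-t_0$, so that the factor is less than $1$. Then $w=0$ on $[0,t]$. The step $t-t_0$ does not depend on $t_0$, so $w=0$ on $[0,T]$. ∎
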